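# Spanning trees and Kazhdan–Lusztig polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a counting rule, free of signs and of recursion, for the Kazhdan–Lusztig–Stanley polynomial of the cone of flows in an arbitrary acyclic network. Its coefficients enumerate spanning trees which carry a positive integer flow. The same trees compute the Kazhdan–Lusztig coefficient $\mu$ for all pairs of double cosets of $\mathfrak S_n$ whose rank tables differ by the indicator function of a triangle-free set.

## 1 Introduction

Let $x\le w$ be two elements of a Weyl group. The Kazhdan–Lusztig polynomial $P_{x,w}$ is defined by a recursion involving subtractions [KL1], but its coefficients are non-negative, being local intersection Betti numbers of a Schubert variety [KL2]. Leclerc and Thibon [LT] proved that every Littlewood–Richardson coefficient is the value at 1 of a parabolic Kazhdan–Lusztig polynomial. They pointed out that the non-vanishing problem for these polynomials therefore contains the classical one for tensor products. One would like to go the other way, and to find a rule of Littlewood–Richardson type for Kazhdan–Lusztig polynomials. A combinatorial interpretation of their coefficients is asked for in Problem 16 of [St2]. The same question arises for Stanley's $g$-polynomials [St1], which play the role of the $P_{x,w}$ for toric varieties.

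We do not solve this problem in general. We solve it for a family of singularities attached to arbitrary acyclic quivers, and the answer is short. Let $G$ be an acyclic network with source $s$ and sink $t$, and let $g_G$ be the $g$-polynomial of its cone of flows. Give generic real lengths to the arrows. For a spanning tree $T$, call an arrow $e\notin T$ positive or negative according to the sign of the algebraic length of the cycle which it closes. Inject one unit at $s$ and one unit at the head of each positive arrow, withdraw one unit at the tail of each negative arrow, and send the balance to $t$ through $T$. Call $T$ admissible if every arrow of $T$ then carries a strictly positive flow. We prove (Theorem 3.2) that
$$g_G(x)=\sum_{T\ \mathrm{admissible}}x^{\,\text{number of negative arrows}}.$$
When $G$ is a path with multiple arrows, this is the Littlewood–Richardson rule for a tensor product of symmetric powers of $\mathbf C^2$. The formula applies to all unit flow polytopes, among which are the Chan–Robbins–Yuen polytopes and the order polytopes of strongly planar posets [MMS].

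The same trees give the coefficient $\mu(x,w)$ for a class of pairs of permutations (Theorem 3.3), with no restriction on the number or the size of the blocks. For this class we also obtain a necessary and sufficient condition for non-vanishing (Corollary 3.4).

The argument runs as follows. In both settings, the leading coefficient can be read from the factorization of one explicit matrix $S$ into a factor congruent to 1 modulo $q$ and a bar-invariant factor. We solve this factorization problem for all values of the parameters at once. The generating series of the leading coefficients is a rational function, whose denominators are differences of the variables $z_a+z_a^{-1}$. Each such difference is a product of two binomials. When the function is rewritten as a sum over spanning trees, one binomial cancels against the numerator, and the other expands into a geometric series with positive terms.

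Let us compare this with earlier work. The classical positive rules, for Grassmannians [LS, Ze] and for 321-hexagon-avoiding permutations [BW], correspond to small resolutions. So does the formula of Szenes and Trapeznikova [ST] for the toric varieties of symmetric quivers, which is the closest result that we know. Our varieties have in general no small toric resolution, as the cone over $\mathbf P^1\times\mathbf P^1\times\mathbf P^1$ already shows. The general formulas of Deodhar [De] and Brenti [Bre] are respectively recursive and signed. Ehrenborg, Hetyei and Readdy [EHR] have interpreted the toric $g$-vectors of several families of simple polytopes. Goertzen, Lacabanne, Tubbenhauer and Vaz [GLTV] have used webs to compute $\mu$ along one family of pairs, where it grows exponentially. The tools which we borrow are credited where they are used.

Section 2 recalls the two kinds of polynomials. Section 3 introduces admissible trees and states the results. In Section 4 we solve the factorization problem. The solution is applied to flow cones in Section 5 and to symmetric groups in Section 6. Section 7 contains two worked examples.

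## 2 Two kinds of Kazhdan–Lusztig polynomials

We write $[m]=(q^m-q^{-m})/(q-q^{-1})$, and denote by a bar the involution $q\mapsto q^{-1}$. The coefficient of $q^k$ in $F$ is written $[q^k]F$.

### 2.1 Cones

Let $\Sigma$ be a pointed rational polyhedral cone of dimension $D$. For a face $F$, let $\Sigma/F$ be the image of $\Sigma$ modulo the span of $F$. The polynomial $g_\Sigma=\sum g_ix^i$ is equal to 1 if $D=0$. Otherwise it is characterized by $\deg g_\Sigma<D/2$ and
$$x^Dg_\Sigma(x^{-1})=\sum_F(x-1)^{\dim F}\,g_{\Sigma/F}(x).\tag{1}$$
If $\Sigma$ is the cone over a polytope $\Pi$, this is Stanley's $g$-polynomial of the polar of $\Pi$. It is the Poincaré polynomial of the local intersection cohomology, at the vertex, of the affine toric variety whose monomials are the lattice points of $\Sigma$.

We need two standard facts (see [St1, Fi, Bra]). The first is that $g_{\Sigma\times\mathbf R_{\ge0}}=g_\Sigma$. The second is that
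$$h_\Pi(x)=\sum_ig_i\,(x^i+x^{i+1}+\cdots+x^{D-1-i})$$
is the intersection Poincaré polynomial of the projective toric variety with moment polytope $\Pi$. In particular $h_{\Pi\times\Pi'}=h_\Pi h_{\Pi'}$.

Following the normalization of [LT], we put
$$P_\Sigma(q)=q^Dg_\Sigma(q^{-2}),\qquad \mu(\Sigma)=[q]P_\Sigma .$$

**Lemma 2.1.** *Let $k\ge1$, and let $\Sigma'$ be the cone over the product of $\Pi$ by a simplex with $k$ vertices. Then $[q^k]P_\Sigma=\mu(\Sigma')$.*

*Proof —* We have $q^{D-1}h_\Pi(q^{-2})=\sum_ig_i\,[D-2i]$. Thus $[q^k]P_\Sigma$ is the coefficient of $[k]$ in the expansion of this Laurent polynomial on $[1],[2],\ldots$. Passing to $\Sigma'$ multiplies it by $[k]$, and the coefficient of $[1]$ in $[j][k]$ is $\delta_{jk}$. $\square$

### 2.2 Networks

Quivers are finite and may have multiple arrows. An arrow $e$ goes from its tail $e_-$ to its head $e_+$. For sets of vertices $I,J$, we denote by $n(I,J)$ the number of arrows from $I$ to $J$.

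A *network* is an acyclic quiver $G$ with two distinct vertices $s,t$, such that every vertex lies on a directed path from $s$ to $t$. The other vertices are called *inner*. The *flow cone* $\Sigma_G$ consists of the non-negative functions on the arrows for which inflow equals outflow at every inner vertex. Its dimension is
$$D=\#\{\text{arrows}\}-\#\{\text{inner vertices}\}.$$
It is the cone over the polytope of flows of total value 1. We write $g_G$, $P_G$, $\mu(G)$ for the invariants of $\Sigma_G$.

### 2.3 Symmetric groups

Fix two compositions of $n$, with $k$ and $l$ parts. The double cosets of the corresponding Young subgroups of $\mathfrak S_n$ are labelled by the $k\times l$ matrices $A=(a_{ij})$ over $\mathbf N$ with these row and column sums. Let $w_A$ be the longest element of the double coset labelled by $A$. The *rank table* of $A$ is
$$d_{ij}(A)=\sum_{i'\le i,\ j'\le j}a_{i'j'} .$$
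Fix a flag $E_1\subset\cdots\subset E_k=\mathbf C^n$ of the first type. Its stabilizer acts on the variety of flags $F$ of the second type with connected isotropy groups, and the orbits are
$$O_A=\{F\mid \dim E_i\cap F_j=d_{ij}(A)\text{ for all }i,j\}.$$
We have $\dim O_B-\dim O_A=\ell(w_B)-\ell(w_A)$. By [KL2], the polynomial $P_{w_A,w_B}$ is the Poincaré polynomial of the local intersection cohomology of $\overline{O_B}$ along $O_A$. Put
$$P_{A,B}(q)=q^{\ell(w_B)-\ell(w_A)}P_{w_A,w_B}(q^{-2}).$$
Then $P_{A,B}\in q\mathbf Z[q]$ for $A\ne B$, and $\mu(w_A,w_B)=[q]P_{A,B}$.

## 3 Admissible trees

### 3.1 Signs and flows

Let $Q$ be a quiver without loops, with non-empty vertex set $Q_0$. Spanning trees and cycles are those of the underlying graph. Choose a real number $\xi_e$ for each arrow. We assume that $\xi$ is *generic*, meaning that its algebraic sum around every cycle is non-zero. For instance, one may take distinct powers of 2.

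Let $T$ be a spanning tree and let $e\notin T$. Go around the unique cycle of $T\cup\{e\}$ in the direction of $e$. We say that $e$ is *positive* or *negative* according to the sign of the algebraic sum of $\xi$. The positive arrows are the externally semi-active elements of Li and Postnikov (see [KMP]). Let $\mathrm{neg}(T)$ be the number of negative arrows.

Let $(\mathbf 1_a)$ be the standard basis of $\mathbf Z^{Q_0}$, and let $u\in\mathbf Z^{Q_0}$. We say that $T$ is *$u$-admissible* if there exist integers $\varphi_e\ge1$ $(e\in T)$ such that
$$u=\sum_{e\in T}\varphi_e\,(\mathbf 1_{e_-}-\mathbf 1_{e_+})\;+\sum_{e\ \mathrm{negative}}\mathbf 1_{e_-}\;-\sum_{e\ \mathrm{positive}}\mathbf 1_{e_+}.\tag{2}$$
Since $T$ is a tree, the $\varphi_e$ are unique. We denote by $N_Q(u)$ the number of $u$-admissible trees. We shall see that for acyclic $Q$ it does not depend on $\xi$.

A spanning tree of a network $G$ is called *admissible* if it is $(\mathbf 1_s-k\mathbf 1_t)$-admissible for some integer $k$. This is the condition of the introduction. The $t$-coordinate of (2) shows that $k\ge1$. There are $D-1$ arrows outside $T$, so the sum of all the coordinates gives
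$$k=D-2\,\mathrm{neg}(T).\tag{3}$$

### 3.2 The main results

**Theorem 3.1.** *Let $G$ be a network with no arrow from $s$ to $t$. Let $Q$ be the quiver induced on the inner vertices, and put $u_a=n(s,a)-n(a,t)$. Then $\mu(G)=N_Q(u)$.*

**Theorem 3.2.** *For every network $G$ and every generic $\xi$,*
$$g_G(x)=\sum_Tx^{\mathrm{neg}(T)},$$
*where $T$ runs over the admissible spanning trees of $G$.*

For the symmetric groups, let $\Gamma$ be a non-empty set of cells $(i,j)$ with $1\le i<k$ and $1\le j<l$. Let $Q_\Gamma$ be the quiver with vertex set $\Gamma$ and all the arrows
$$(i,j)\to(i+1,j),\qquad(i,j)\to(i,j+1),\qquad(i+1,j+1)\to(i,j)$$
whose two ends lie in $\Gamma$. We call $\Gamma$ *triangle-free* if $Q_\Gamma$ has no directed 3-cycle. The three directions add up to zero, so two consecutive arrows with different directions always close up into a triangle. Hence $Q_\Gamma$ is acyclic when $\Gamma$ is triangle-free.

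**Theorem 3.3.** *Suppose that $d(A)-d(B)$ is the indicator function of a triangle-free set $\Gamma$. Put $u_{(i,j)}=a_{ij}-a_{i+1,j+1}$. Then*
$$\mu(w_A,w_B)=N_{Q_\Gamma}(u).$$

Admissibility can be tested in polynomial time, so all these coefficients are $\#\mathrm P$ functions. Moreover, the freedom in the choice of $\xi$ removes the signs from the non-vanishing problem.

**Corollary 3.4.** *Let $Q$ be acyclic. Then $N_Q(u)\ne0$ if and only if (2) holds for some spanning tree $T$, some integers $\varphi_e\ge1$, and an arbitrary division of the other arrows into positive and negative ones. This condition therefore decides the non-vanishing of $\mu$ in Theorems 3.1 and 3.3.*

**Example 3.5.** Let $G$ be a path whose $j$th step consists of $m_j+1$ parallel arrows $(1\le j\le p)$. Its flow polytope is a product of simplices. A spanning tree is determined by the numbers $k_j\in\{0,\ldots,m_j\}$ of negative arrows at each step. It is admissible when
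$$k_j\le\sum_{i<j}(m_i-2k_i)\qquad(1\le j\le p).$$
These inequalities describe the two-row semistandard tableaux of weight $(m_1,\ldots,m_p)$ with $k_j$ letters $j$ in the second row. Hence $g_i$ is the Littlewood–Richardson coefficient $c^{(m-i,\,i)}_{(m_1),\ldots,(m_p)}$, where $m=\sum m_j$. $\Diamond$

**Example 3.6.** Take $A=\mathrm{diag}(1,2,1)$ and $\Gamma=\{(1,1),(2,2)\}$, so that $w_A=1324$ and $w_B=3412$. The quiver consists of the arrow $(2,2)\to(1,1)$, and $u=\mathbf 1_{(2,2)}-\mathbf 1_{(1,1)}$. The unique tree is $u$-admissible, with $\varphi=1$. This agrees with the known value $P_{1324,3412}(x)=1+x$. $\Diamond$

The proofs occupy Sections 4 to 6.

## 4 A factorization problem

### 4.1 The matrix $S$

Let $Q$ be acyclic, and let $u\in\mathbf Z^{Q_0}$. Label the vertices $1,\ldots,r$ so that $e_-<e_+$ for every arrow. We have
$$\mathbf Z((q))=\mathcal K_0\oplus\mathcal K_+,\qquad\mathcal K_0=\mathbf Z[q+q^{-1}],\qquad\mathcal K_+=q\mathbf Z[[q]].$$
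Let $R^+$ be the projection onto $\mathcal K_+$, and let $R^-=R^+-\mathrm{id}$, which takes its values in $\mathcal K_0$. Put
$$\varepsilon=\frac1{q^{-1}-q}=q+q^3+q^5+\cdots.$$
Since $\varepsilon(q^{-m}-q^m)=[m]$ belongs to $\mathcal K_0$, we have
$$R^+(\varepsilon q^k)=\varepsilon q^{|k|}\qquad(k\in\mathbf Z).\tag{4}$$

We consider matrices over $\mathbf Z((q))$ indexed by the subsets of $Q_0$, whose $(I,J)$ entry is zero unless $I\subset J$. The maps $R^\pm$ act on them entry by entry. For $a\notin I$, set
$$f_a(I)=-u_a+n(a,I)-n(I,a).$$
Let $X_a$ be the matrix whose non-zero entries are $(X_a)_{I,I\sqcup a}=\varepsilon q^{f_a(I)}$, and define
$$S=(1+X_1)(1+X_2)\cdots(1+X_r).$$
This is the multilinear part of the ordered product of quantum dilogarithms attached to $Q$ (see [Ke]). For $J=I\sqcup L$ we find
$$S_{I,J}=\varepsilon^{|L|}\,q^{\sum_{a\in L}f_a(I)\,-\,n(L,L)}.\tag{5}$$
It follows that, for $H\subset L$,
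$$S_{I,I\cup H}\,S_{I\cup H,J}=q^{2n(L\setminus H,\,H)}\,S_{I,J}.\tag{6}$$

**Theorem 4.1.** *There is a factorization $S=\widetilde P\,\widetilde C$ into unitriangular matrices, where $\widetilde P-1$ has entries in $\mathcal K_+$ and $\widetilde C$ has entries in $\mathcal K_0$. It satisfies*
$$[q]\,\widetilde P_{\emptyset,Q_0}=N_Q(u)$$
*for every generic $\xi$.*

### 4.2 A sum over permutations

For a non-empty sequence $\pi=(a_1,\ldots,a_m)$ of distinct vertices, define matrices $Y_\pi$ by
$$Y_{(a)}=X_a,\qquad Y_\pi=X_{a_1}\,R^\pm\big(Y_{(a_2,\ldots,a_m)}\big),$$
with the sign $+$ if $a_1<a_2$ and the sign $-$ otherwise. Let $Y$ be the sum of all the $Y_\pi$. The next lemma is a version of the Bohnenblust–Spitzer identity (compare [EMP]).

**Lemma 4.2.** *We have $S\,(1+R^-Y)=1+R^+Y$.*

*Proof —* Put $Z=1+R^-Y$, and let $Y_a$ be the sum of the $Y_\pi$ with $a_1=a$. The non-zero rows of $Y_\pi$ are indexed by sets disjoint from $\pi$. Hence $X_aR^\pm(Y_\pi)=0$ whenever $a$ occurs in $\pi$, and therefore
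$$Y_a=X_a\Big(1+\sum_{b>a}R^+Y_b+\sum_{b\le a}R^-Y_b\Big)=X_a\Big(Z+\sum_{b>a}Y_b\Big).$$
Thus $(1+X_a)\big(Z+\sum_{b>a}Y_b\big)=Z+\sum_{b\ge a}Y_b$. Applying this for $a=r,\ldots,1$ gives $SZ=Z+Y$. $\square$

So we may take $\widetilde P=1+R^+Y$ and $\widetilde C=(1+R^-Y)^{-1}$. Put $\widetilde\mu(u)=[q]\widetilde P_{\emptyset,Q_0}$. We now sum over $u$.

Give the variable $z_a$ the weight $r+1-a$. Let $\Lambda$ be the ring of formal sums of Laurent monomials in $z_1,\ldots,z_r$ having only finitely many terms of weight below any given bound. Put $x_a=z_a+z_a^{-1}$. Then
$$x_a-x_b=z_a^{-1}(1-z_az_b)(1-z_a/z_b).\tag{7}$$
For $a<b$, both $z_az_b$ and $z_a/z_b$ have positive weight, so $x_a-x_b$ is invertible in $\Lambda$. For each arrow $e$, put
$$y_e^+=z_{e_+}^{-1},\qquad y_e^-=z_{e_-}.\tag{8}$$
Given an ordering $\pi$ of $Q_0$, let $y_e(\pi)=y_e^+$ if $e_-$ comes before $e_+$ in $\pi$, and $y_e(\pi)=y_e^-$ otherwise.

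**Lemma 4.3.** *In $\Lambda$ we have*
$$\sum_u\widetilde\mu(u)\,z^u=\sum_{\pi=(a_1,\ldots,a_r)}\frac{\prod_ey_e(\pi)}{(x_{a_1}-x_{a_2})\cdots(x_{a_{r-1}}-x_{a_r})},\tag{9}$$
*where $\pi$ runs over the orderings of $Q_0$.*

*Proof —* Let $\kappa^\pm(l,k)=[q^l]R^\pm(\varepsilon q^k)$. By (4), the non-zero values occur for $l-k$ odd. They are $\kappa^+(l,k)=1$ for $l>|k|$, and $\kappa^-(l,k)=-1$ for $-k>|l|$. Hence
$$\sum_{l,k}\kappa^+(l,k)\,z_a^lz_b^{-k}=z_a\sum_{i,j\ge0}(z_az_b)^i(z_a/z_b)^j,$$
$$\sum_{l,k}\kappa^-(l,k)\,z_a^lz_b^{-k}=-z_b\sum_{i,j\ge0}(z_az_b)^i(z_b/z_a)^j.$$
By (7), the first series is the element $1/(x_a-x_b)$ of $\Lambda$ when $a<b$, and the second is $1/(x_a-x_b)$ when $a>b$.

Fix $\pi$ and write $f_i=f_{a_i}(\{a_1,\ldots,a_{i-1}\})$. Let $R_i,\kappa_i$ stand for $R^+,\kappa^+$ if $a_i<a_{i+1}$, and for $R^-,\kappa^-$ otherwise. Then $(Y_\pi)_{\emptyset,Q_0}=\varepsilon F_1$, where
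$$F_r=q^{f_r},\qquad F_i=q^{f_i}R_i(\varepsilon F_{i+1}).$$
By (4), the contribution of $\pi$ to $\widetilde\mu(u)$ is
$$[q]R^+(\varepsilon F_1)=[q^0]F_1=\sum\ \prod_{i=1}^{r-1}\kappa_i(k_{i-1}-f_i,\,k_i),$$
summed over the integer sequences $(k_0,\ldots,k_{r-1})$ with $k_0=0$ and $k_{r-1}=f_r$. This is the coefficient of $\prod_iz_{a_i}^{-f_i}$ in $\prod_i(x_{a_i}-x_{a_{i+1}})^{-1}$. Finally, the definition of $f_i$ gives
$$\prod_iz_{a_i}^{-f_i}\prod_ey_e(\pi)=z^u.\qquad\square$$

### 4.3 From permutations to trees

Sums like (9) were first studied by Greene [Gr], and have been related to subdivisions of root cones in [BFLR, Me]. We give a direct proof of the identity that we need.

**Lemma 4.4.** *Let $Q$ be any quiver without loops, and let $\xi$ be generic. For independent variables $x_a$, $y_e^+$, $y_e^-$, we have*
$$\sum_\pi\frac{\prod_ey_e(\pi)}{\prod_{i<r}(x_{a_i}-x_{a_{i+1}})}=\sum_T\ \prod_{e\in T}\frac{y_e^+-y_e^-}{x_{e_-}-x_{e_+}}\ \prod_{e\ \mathrm{positive}}y_e^+\prod_{e\ \mathrm{negative}}y_e^-,$$
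*where $T$ runs over the spanning trees of $Q$.*

*Proof —* Call the left-hand side $\Phi_Q$. We use induction on $r$, both sides being 1 for $r=1$. Let $r\ge2$ and fix a vertex $a$. As functions of $x_a$, both sides vanish at infinity and have at most simple poles, at the points $x_b$ with $b\ne a$. It is enough to compare the residues at $x_a=x_b$.

Let $\mathcal E$ be the set of arrows joining $a$ and $b$, in either direction. Let $Q'$ be obtained from $Q$ by deleting $\mathcal E$ and merging $a$ into $b$. For $e\in\mathcal E$, put
$$(y_e',\,y_e'',\,\eta_e)=\begin{cases}(y_e^+,\,y_e^-,\,\xi_e)&\text{if }e:a\to b,\\ (y_e^-,\,y_e^+,\,-\xi_e)&\text{if }e:b\to a.\end{cases}$$
The $\eta_e$ are distinct because $\xi$ is generic. On the left, only the orderings in which $a$ and $b$ are adjacent contribute, and the residue is
$$\Big(\prod_{e\in\mathcal E}y_e'-\prod_{e\in\mathcal E}y_e''\Big)\,\Phi_{Q'}.\tag{10}$$

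On the right, only the trees containing an arrow $e\in\mathcal E$ contribute. Fix $e$. In such a tree, another arrow $e'\in\mathcal E$ gives the factor $y'_{e'}$ if $\eta_{e'}>\eta_e$, and $y''_{e'}$ otherwise. Adding a difference of vertex potentials to $\xi$ changes no sign, so we may assume that $\xi_e=0$. Then $\xi$ is generic on $Q'$. The map $T\mapsto T\setminus e$ is a bijection onto the spanning trees of $Q'$, and it preserves the signs of the arrows of $Q'$. By induction, the sum over these trees is $\Phi_{Q'}$, whatever the choice of $e$. So the residue is
$$\sum_{e\in\mathcal E}(y_e'-y_e'')\prod_{\eta_{e'}>\eta_e}y'_{e'}\prod_{\eta_{e'}<\eta_e}y''_{e'}\ \cdot\ \Phi_{Q'}.$$
This sum telescopes to (10). $\square$

### 4.4 Proof of Theorem 4.1 and Corollary 3.4

Specialize Lemma 4.4 by $x_a=z_a+z_a^{-1}$ and (8). For an arrow $e:a\to b$ we have $y_e^+-y_e^-=z_b^{-1}(1-z_az_b)$, which cancels one factor of (7). Since $a<b$, we obtain in $\Lambda$
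$$\frac{y_e^+-y_e^-}{x_a-x_b}=\frac{z_a/z_b}{1-z_a/z_b}=\sum_{\varphi\ge1}(z_a/z_b)^\varphi .$$
Therefore (9) becomes
$$\sum_u\widetilde\mu(u)\,z^u=\sum_T\ \prod_{e\in T}\ \sum_{\varphi_e\ge1}\Big(\frac{z_{e_-}}{z_{e_+}}\Big)^{\varphi_e}\prod_{e\ \mathrm{negative}}z_{e_-}\prod_{e\ \mathrm{positive}}z_{e_+}^{-1}.$$
Comparison with (2) gives $\widetilde\mu(u)=N_Q(u)$, which proves Theorem 4.1.

In particular, $N_Q(u)$ does not depend on $\xi$. Given a tree $T$ and arbitrary signs for the other arrows $e_1,e_2,\ldots$, take $\xi=0$ on $T$ and $\xi_{e_j}=\pm2^j$ with the given signs. This $\xi$ is generic and produces these signs. Corollary 3.4 follows. $\square$

### 4.5 A comparison lemma

The matrices which come from geometry differ from $S$ by a left factor. The next lemma shows that this factor does not affect the leading coefficient. We write $M_I$ for the row of index $I$ of a matrix $M$.

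**Lemma 4.5.** *Let $\mathcal V$ be a family of subsets of $Q_0$ containing $\emptyset$ and $Q_0$. For each $I\in\mathcal V$, let $P_I$, $C_I$, $U_I$ be rows supported on the supersets of $I$. Assume that:*

(i) *$C_I$ has entries in $\mathcal K_0$;*

(ii) *$P_{I,I}=U_{I,I}=1$, the other entries of $P_I$ and $U_I$ lie in $\mathcal K_+$, and $P_{I,K}=0$ for $K\notin\mathcal V$;*

(iii) *$\sum_{K\in\mathcal V}P_{I,K}\,C_K=U_I\,S$;*

(iv) *$U_{\emptyset,Q_0}$ is divisible by $q^2$.*

*Then $[q]P_{\emptyset,Q_0}=N_Q(u)$.*

*Proof —* We show by descending induction on $I\in\mathcal V$ that $C_I=\widetilde C_I$ and $P_I=U_I\widetilde P$. By (iii) and the induction hypothesis,
$$C_I-\widetilde C_I=(U_I\widetilde P-P_I)\,\widetilde C.$$
Multiplying by $\widetilde C^{-1}$, we see that the row $U_I\widetilde P-P_I$ has entries in $\mathcal K_0$. By (ii) its entries also lie in $\mathcal K_+$. So it is zero, which proves both claims. Finally, (ii) and (iv) give $P_{\emptyset,Q_0}\equiv\widetilde P_{\emptyset,Q_0}$ modulo $q^2$, and Theorem 4.1 applies. $\square$

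## 5 Flow cones

### 5.1 The decomposition

Let $G$, $Q$, $u$ be as in Theorem 3.1. For $I\subset Q_0$, put
$$\alpha_a(I)=n(s,a)+n(I,a),\qquad\beta_a(I)=n(a,t)+n(a,I),$$
so that $f_a(I)=\beta_a(I)-\alpha_a(I)$.

For $I\subset J$, let $G_{I,J}$ be the following quiver with source $s$, sink $t$ and inner vertices $J\setminus I$. It has the arrows of $Q$ between these vertices, together with $\alpha_a(I)$ arrows $s\to a$ and $\beta_a(I)$ arrows $a\to t$ for each $a\in J\setminus I$. In it, the vertex $a$ has $\alpha_a(J)$ incoming arrows. The number of arrows minus the number of inner vertices is
$$D_{I,J}=\sum_{a\in J\setminus I}\big(\alpha_a(J)+\beta_a(I)-1\big).$$
For $I\subset K\subset J$, the arrows of $G_{K,J}$ correspond to the arrows of $G_{I,J}$ which touch $J\setminus K$. Hence $D_{I,J}=D_{I,K}+D_{K,J}$.

Call a set of arrows of $G_{I,J}$ *full* if it contains an incoming and an outgoing arrow at every inner vertex. Define unitriangular matrices $P$, $\mathcal R$, $M$ as follows. If the set of all arrows of $G_{I,J}$ is full, then $P_{I,J}=P_\Sigma$, where $\Sigma$ is the flow cone of $G_{I,J}$. Otherwise $P_{I,J}=0$. In particular $P_{\emptyset,Q_0}=P_G$. Next,
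$$\mathcal R_{I,J}=q^{D_{I,J}}\sum_{\mathcal A\ \mathrm{full}}(q^{-2}-1)^{|\mathcal A|-|J\setminus I|},\qquad M_{I,J}=\prod_{a\in J\setminus I}q^{\beta_a(I)}\,[\alpha_a(J)].$$
The next proposition is an elementary form of the decompositions used for graded quiver varieties in [Na, KQ].

**Proposition 5.1.** *The matrix $C=P^{-1}M$ is bar-invariant.*

*Proof —* It is enough to show that $\overline P=\mathcal RP$ and $\overline M=\mathcal RM$.

Suppose first that $G_{I,J}$ is full. A face of its flow cone is determined by its support. The supports are the full sets $\mathcal A$ of the quivers $G_{I,K}$ with $I\subset K\subset J$, and the corresponding face has dimension $|\mathcal A|-|K\setminus I|$. Any imbalance at the vertices of $K\setminus I$ can be corrected by a real function on $\mathcal A$. So the quotient by this face is the cone of non-negative functions on the complement of $\mathcal A$ which are balanced at the vertices of $J\setminus K$. It is the product of the flow cone of $G_{K,J}$ by an orthant. Thus (1) reads
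$$\overline{P_{I,J}}=\sum_K\mathcal R_{I,K}P_{K,J}.$$
If $G_{I,J}$ is not full, then $G_{I,K}$ and $G_{K,J}$ cannot both be full, and the two sides of this equation vanish.

Now sum $q^{D_{I,J}}(q^{-2}-1)^{|\mathcal A|-|J\setminus I|}$ over the sets $\mathcal A$ which contain an incoming arrow at every inner vertex. Choosing the arrows head by head, we get
$$q^{D_{I,J}}\prod_{a\in J\setminus I}q^{-2\beta_a(I)}\,\frac{q^{-2\alpha_a(J)}-1}{q^{-2}-1}=\overline{M_{I,J}}.$$
On the other hand, let $K\setminus I$ be the set of inner vertices from which $t$ can be reached in $\mathcal A$. For a given $K$, the set $\mathcal A$ consists of an arbitrary full set of $G_{I,K}$ and, for each $a\in J\setminus K$, an arbitrary non-empty set of incoming arrows at $a$. These sets contribute $\mathcal R_{I,K}M_{K,J}$. Hence $\overline M=\mathcal RM$. $\square$

### 5.2 Proof of Theorem 3.1

Let $J=I\sqcup L$. We have $\alpha_a(J)=\alpha_a(I)+n(L,a)$ and $[m]=\varepsilon q^{-m}(1-q^{2m})$. So (5) gives
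$$M_{I,J}=S_{I,J}\prod_{a\in L}\big(1-q^{2\alpha_a(J)}\big).$$
The product expands as
$$\sum_{H\subset L}(-1)^{|H|}\,q^{2\sum_{a\in H}\alpha_a(I)+2n(H,H)}\,q^{2n(L\setminus H,\,H)}.$$
By (6), it follows that $M=US$, where
$$U_{I,I\sqcup H}=(-\varepsilon)^{|H|}\,q^{\sum_{a\in H}(\alpha_a(I)+\beta_a(I))+n(H,H)}.$$
This entry lies in $\mathcal K_+$ when $H\ne\emptyset$. Since some $\alpha_a(\emptyset)$ is positive, $U_{\emptyset,Q_0}$ is divisible by $q^2$. By Proposition 5.1, Lemma 4.5 applies, with $\mathcal V$ the family of all subsets. $\square$

### 5.3 Proof of Theorem 3.2

Let $k\ge1$. Enlarge $G$ to a network $G'$ by adding a new source with one arrow to $s$, and a new sink with $k$ arrows from $t$. The flow polytope of $G'$ is the product of that of $G$ by a simplex with $k$ vertices, and the inner quiver of $G'$ is $G$. By Lemma 2.1 and Theorem 3.1,
$$[q^k]P_G=\mu(G')=N_G(\mathbf 1_s-k\mathbf 1_t).$$
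Summing over $k$ and using (3), we get $P_G=\sum_Tq^{D-2\,\mathrm{neg}(T)}$, where $T$ runs over the admissible trees. $\square$

## 6 Symmetric groups

### 6.1 Intermediate tables

We keep the hypotheses of Theorem 3.3 and take $Q=Q_\Gamma$. For a cell $c=(i,j)$, write
$$c^+=(i+1,j+1),\quad c^-=(i-1,j-1),\quad c'=(i-1,j),\quad c''=(i,j-1).$$
For $L\subset\Gamma$, let $p_L(c)=|L\cap\{c',c''\}|$. Since $\Gamma$ is triangle-free,
$$c,\,c^-\in\Gamma\ \Longrightarrow\ p_\Gamma(c)=0.\tag{11}$$
Let $e(L)=\sum_{c\in L}p_L(c)$ be the number of horizontal and vertical arrows inside $L$, and let $e'(L)$ be the number of diagonal ones.

For $I\subset\Gamma$, let $d^I$ be $d(A)$ minus the indicator function of $I$, with $d^I_{0j}=d^I_{i0}=0$. Put
$$a^I_c=d^I_c-d^I_{c'}-d^I_{c''}+d^I_{c^-}.$$
Then $a^\emptyset=A$ and $a^\Gamma=B$. From the definition of $Q_\Gamma$ one reads
$$a^I_{c^+}-a^I_c=f_c(I)\qquad(c\in\Gamma\setminus I).\tag{12}$$
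Let $\mathcal V$ be the family of those $I$ for which the matrix $a^I$ is non-negative. For $I,K\in\mathcal V$, we write $O_I$ and $P_{I,K}$ for the orbits and polynomials of Section 2.3.

### 6.2 The decomposition

We use varieties of Bott–Samelson type, as in [Ze, Ma]. For $J\subset\Gamma$, let $\mathcal Z_J$ be the variety of families $(V_{ij})_{i\le k,\,j\le l}$ of subspaces of $\mathbf C^n$ which increase with $i$ and $j$, and satisfy
$$\dim V_{ij}=d^J_{ij},\qquad V_{il}=E_i.$$
We put $V_{0j}=V_{i0}=0$. The subspaces can be chosen row by row and from right to left, subject only to $V_{i-1,j}\subset V_{ij}\subset V_{i,j+1}$. So $\mathcal Z_J$ is either empty or a tower of Grassmann bundles of dimension
$$\delta(J)=\sum_{i\le k,\ j<l}(d^J_{ij}-d^J_{i-1,j})(d^J_{i,j+1}-d^J_{ij}).$$
Expanding this quadratic expression, we find for $J=I\sqcup L$
$$\delta(J)-\delta(I)=\sum_{c\in L}\big(a^I_c+a^I_{c^+}-1\big)+e(L)-e'(L).\tag{13}$$

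Let $\psi_J$ map a family to its last row $(V_{kj})_j$. This map is proper and equivariant, and every flag $F$ in its image satisfies $\dim E_i\cap F_j\ge d^J_{ij}$. If $I\in\mathcal V$, then $O_I$ is open in the image of $\psi_I$, and $\psi_I$ is bijective over it. Hence $\dim O_I=\delta(I)$.

For $I\in\mathcal V$ and $J\supset I$, choose $F\in O_I$ and put
$$M_{I,J}=q^{\delta(J)-\delta(I)}\sum_iq^{-i}\dim H^i\big(\psi_J^{-1}(F),\mathbf Q\big).$$
By the decomposition theorem [BBD], the self-dual complex $R\psi_{J*}\mathbf Q[\delta(J)]$ is a direct sum of shifted intersection complexes of orbit closures. The local systems are trivial because the isotropy groups are connected. An orbit which occurs in this sum, and whose closure contains $O_I$, has a rank table between $d^J$ and $d^I$. It is therefore some $O_K$ with $I\subset K\subset J$. Taking stalks at $F$ gives
$$M_{I,J}=\sum_{K\in\mathcal V}P_{I,K}\,C_{K,J},\tag{14}$$
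where the multiplicities $C_{K,J}$ belong to $\mathcal K_0$ and do not depend on $I$.

**Lemma 6.1.** *Let $I\in\mathcal V$ and $J=I\sqcup L$. Put $m_c=a^I_c+p_L(c)$. Then*
$$M_{I,J}=S_{I,J}\prod_{c\in L}(1-q^{2m_c}).$$

*Proof —* Let $W_{ij}=E_i\cap F_j$. In the fibre over $F$, we have $V_c=W_c$ for $c\notin L$. For $c\in L$, the space $V_c$ is a hyperplane of $W_c$ containing $V_{c'}+V_{c''}$. We choose these hyperplanes in lexicographic order.

We claim that $V_{c'}\cap V_{c''}=W_{c^-}$ for $c\in L$. If $c^-\notin L$, this follows from
$$W_{c^-}=V_{c^-}\subset V_{c'}\cap V_{c''}\subset W_{c'}\cap W_{c''}=W_{c^-}.$$
If $c^-\in L$, then $V_{c'}=W_{c'}$ and $V_{c''}=W_{c''}$ by (11), and the claim holds again.

Thus $V_{c'}+V_{c''}$ always has codimension $m_c$ in $W_c$. The fibre is a tower of projective bundles with fibres $\mathbf P^{m_c-1}$, and it is empty if some $m_c$ is zero. By (13),
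$$M_{I,J}=q^{\sum_{c\in L}a^I_{c^+}\,-\,e'(L)}\prod_{c\in L}[m_c].$$
The lemma now follows from (5), (12) and $n(L,L)=e(L)+e'(L)$. $\square$

### 6.3 Proof of Theorem 3.3

Fix $I\in\mathcal V$. For $H\subset\Gamma\setminus I$, call a cell $c\in H$ *initial* if $c^-\notin H$, and *final* if $c^+\notin H$. Put
$$v_H=\prod_{c\in H\ \mathrm{initial}}\big(-q^{2a^I_c+2p_H(c)}\big)\prod_{c\in H\ \mathrm{not\ initial}}\big(1-q^2-q^{2a^I_c}\big).$$
We claim that, with the notation of Lemma 6.1,
$$\prod_{c\in L}(1-q^{2m_c})=\sum_{H\subset L}v_H\,q^{2n(L\setminus H,\,H)}.\tag{15}$$
Indeed, we have
$$n(L\setminus H,H)=\sum_{c\in H}p_{L\setminus H}(c)+\#\{c\in L\setminus H\mid c^-\in H\}.$$
By (11), the term of index $H$ in (15) is therefore the product, over $c\in L$, of the following factors.

| | $c\notin H$ | $c\in H$ |
|---|---|---|
| $c^-\notin H$ | $1$ | $-q^{2m_c}$ |
| $c^-\in H$ | $q^2$ | $1-q^2-q^{2m_c}$ |

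Each row adds up to $1-q^{2m_c}$. We obtain (15) by summing over the two possibilities for one cell at a time, in decreasing lexicographic order.

Put $U_{I,I\cup H}=v_H\,S_{I,I\cup H}$. Lemma 6.1, (15) and (6) show that $M_I=U_IS$. It remains to bound the order in $q$ of these entries. The number of initial cells of $H$ is $|H|-e'(H)$. By (12), the sum $\sum_{c\in H}f_c(I)$ telescopes along the diagonals to
$$\sum_{c\ \mathrm{final}}a^I_{c^+}-\sum_{c\ \mathrm{initial}}a^I_c .$$
By (11), we have $\sum_{c\ \mathrm{initial}}p_H(c)=e(H)$. So by (5), the order of $U_{I,I\cup H}$ is at least
$$\sum_{c\ \mathrm{initial}}(1+a^I_c)+\sum_{c\ \mathrm{final}}a^I_{c^+}+e(H).$$
Since $a^I$ is non-negative, this is at least 1 when $H\ne\emptyset$.

Finally, take $I=\emptyset$ and $H=\Gamma$, and let $c$ be the lexicographically first cell of $\Gamma$. It is initial, and the entry of $B$ at $c$ is $a_c-1$. Hence $a_c\ge1$, and the order is at least 2. In view of (14), all the hypotheses of Lemma 4.5 hold, and
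$$\mu(w_A,w_B)=[q]P_{\emptyset,\Gamma}=N_{Q_\Gamma}(u).\qquad\square$$

**Remark 6.2.** Two restrictions separate Theorem 3.3 from a rule for all pairs. If $\Gamma$ contains a triangle, no numbering of the vertices makes all the geometric series of Section 4.4 expand with positive terms. If the rank tables differ by more than 1, Grassmannians take the place of projective spaces, and the factorization problem is no longer multilinear. We have not been able to remove either restriction. $\Diamond$

## 7 Examples

### 7.1 A network which is not series-parallel

Let $G$ have inner vertices $a,b$ and seven arrows
$$e_1,e_2:s\to a,\qquad e_3:s\to b,\qquad e_4:a\to b,\qquad e_5:a\to t,\qquad e_6,e_7:b\to t.$$
For $\xi=(0,1,10,0,100,0,2)$, there are four admissible trees.

| tree | flows $\varphi$ | negative arrows |
|---|---|---|
| $e_1,e_4,e_6$ | $1,2,3$ | none |
| $e_1,e_4,e_7$ | $1,2,2$ | $e_6$ |
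| $e_3,e_5,e_6$ | $1,1,1$ | $e_4$ |
| $e_1,e_4,e_5$ | $1,1,1$ | $e_6,e_7$ |

Hence $g_G=1+2x+x^2$. The last line shows that an admissible tree need not be directed towards $t$.

### 7.2 Catalan numbers

Let $\Gamma_0=\{(1,1),(1,2),(2,1),(2,3),(3,2),(3,3)\}$, and let $\Gamma$ be the union of the translates $\Gamma_0+(3j,3j)$ for $0\le j<2p$. The quiver $Q_\Gamma$ is a row of $2p$ hexagons, linked by the single arrows $(3j+1,3j+1)\to(3j,3j)$. Choose five arrows in each hexagon and a large integer $m$, and put
$$u=\mathbf 1_{(6p,6p)}-\mathbf 1_{(1,1)}+m\sum_{e\ \mathrm{chosen}}(\mathbf 1_{e_-}-\mathbf 1_{e_+}).$$
This $u$ comes from a pair $A,B$ as in Theorem 3.3. One prescribes the differences along the diagonals of $A$, and then adds a large constant to all its entries.

In a $u$-admissible tree, the flows on the links, preceded and followed by 1, form a sequence of positive integers with $2p$ steps equal to $\pm1$. Conversely, given such a sequence, each hexagon can be completed in exactly one way. A completion exists by Corollary 3.4, applied to the five chosen arrows.

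For uniqueness, suppose that two completions $\varphi,\varphi'$ omit different arrows $e,e'$. These have the same sign, so they point the same way around the hexagon. The difference of the two flows is conserved along the arc from the head of $e$ to the tail of $e'$. For either sign this gives $\varphi_{e'}+\varphi'_e=1$, which is impossible. Therefore
$$\mu(w_A,w_B)=\frac1{p+1}\binom{2p}p .$$

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BW] S. Billey, G. Warrington, *Kazhdan–Lusztig polynomials for 321-hexagon-avoiding permutations*, J. Algebraic Combin. 13 (2001).

[BFLR] A. Boussicault, V. Féray, A. Lascoux, V. Reiner, *Linear extension sums as valuations on cones*, J. Algebraic Combin. 35 (2012).

[Bra] T. Braden, *Remarks on the combinatorial intersection cohomology of fans*, arXiv:math/0511488.

[Bre] F. Brenti, *Lattice paths and Kazhdan–Lusztig polynomials*, J. Amer. Math. Soc. 11 (1998).

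[De] V. Deodhar, *A combinatorial setting for questions in Kazhdan–Lusztig theory*, Geom. Dedicata 36 (1990).

[EMP] K. Ebrahimi-Fard, D. Manchon, F. Patras, *A noncommutative Bohnenblust–Spitzer identity for Rota–Baxter algebras solves Bogoliubov's recursion*, J. Noncommut. Geom. 3 (2009).

[EHR] R. Ehrenborg, G. Hetyei, M. Readdy, *The toric $g$-vector of nestohedra*, arXiv:2511.04815.

[Fi] K.-H. Fieseler, *Rational intersection cohomology of projective toric varieties*, J. Reine Angew. Math. 413 (1991).

[GLTV] T. Goertzen, A. Lacabanne, D. Tubbenhauer, P. Vaz, *Webs and exponentially large mu-coefficients*, arXiv:2610.34982.

[Gr] C. Greene, *A rational-function identity related to the Murnaghan–Nakayama formula for the characters of $S_n$*, J. Algebraic Combin. 1 (1992).

[KMP] T. Kálmán, K. Mészáros, A. Postnikov, *Trapezodial property of the generalized Alexander polynomial*, arXiv:2504.20967.

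[KL1] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[KL2] D. Kazhdan, G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).

[Ke] B. Keller, *On cluster theory and quantum dilogarithm identities*, in Representations of Algebras and Related Topics, European Math. Soc., 2011.

[KQ] Y. Kimura, F. Qin, *Graded quiver varieties, quantum cluster algebras and dual canonical basis*, arXiv:1205.2066.

[LS] A. Lascoux, M.-P. Schützenberger, *Polynômes de Kazhdan et Lusztig pour les grassmanniennes*, Astérisque 87–88 (1981).

[LT] B. Leclerc, J.-Y. Thibon, *Littlewood–Richardson coefficients and Kazhdan–Lusztig polynomials*, arXiv:math/9809122.

[Ma] P. Magyar, *Schubert polynomials and Bott–Samelson varieties*, Comment. Math. Helv. 73 (1998).

[Me] K. Mészáros, *Calculating Greene's function via root polytopes and subdivision algebras*, Pacific J. Math. 286 (2017).

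[MMS] K. Mészáros, A. Morales, J. Striker, *On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope*, Discrete Comput. Geom. 62 (2019).

[Na] H. Nakajima, *Quiver varieties and cluster algebras*, arXiv:0905.0002.

[St1] R. Stanley, *Generalized $h$-vectors, intersection cohomology of toric varieties, and related results*, Adv. Stud. Pure Math. 11 (1987).

[St2] R. Stanley, *Positivity problems and conjectures in algebraic combinatorics*, in Mathematics: Frontiers and Perspectives, Amer. Math. Soc., 2000.

[ST] A. Szenes, O. Trapeznikova, *Intersection cohomology of type-A toric varieties*, arXiv:2305.08780.

[Ze] A. Zelevinsky, *Small resolutions of singularities of Schubert varieties*, Funct. Anal. Appl. 17 (1983).
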